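\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{problem}{Problem}[section]
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbf{A}}\newcommand{\bB}{\mathbf{B}}\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}\newcommand{\bH}{\mathbf{H}}\newcommand{\bI}{\mathbf{I}}
\newcommand{\bK}{\mathbf{K}}\newcommand{\bM}{\mathbf{M}}\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}\newcommand{\bQ}{\mathbf{Q}}\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}\newcommand{\bW}{\mathbf{W}}\newcommand{\bX}{\mathbf{X}}
\newcommand{\bPi}{\mathbf{\Pi}}\newcommand{\bSig}{\mathbf{\Sigma}}
\newcommand{\bu}{\mathbf{u}}\newcommand{\bv}{\mathbf{v}}\newcommand{\bz}{\mathbf{z}}
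\newcommand{\RR}{\mathbb{R}}\newcommand{\CC}{\mathbb{C}}\newcommand{\cP}{\mathcal{P}}
\newcommand{\T}{\mathrm{T}}
\DeclareMathOperator{\maxroot}{maxroot}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\title{An Elementary Proof of the Spectral Norm Bound for\\
Generalized Column and Row Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In generalized column and row subset selection, $k$ columns of a matrix $\bB$ and $r$ rows of a
matrix $\bC$ are projected out of a target matrix $\bA$. Cai, Xu and Xu proved that they can be
chosen one at a time so that the squared spectral norm of the residual is at most the largest root
of an expected characteristic polynomial. We give a short, self-contained proof of this theorem in
full generality, without real stable polynomials or common interlacings. The volume-weighted
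characteristic polynomial of the residual is a Hermitian form in each selected vector, and the
required real-rootedness then follows from a dimension count for $2\times2$ Hermitian matrices.
Separately, we derive their two explicit bounds from one univariate estimate, and sharpen the bound
for generalized column subset selection.
\end{abstract}

{\small\textbf{Mathematics Subject Classification:} 15A60, 26C10, 90C27}

\section{Introduction}

A low-rank approximation is easier to interpret when its factors are taken from a prescribed list
of vectors. The price is a combinatorial choice, whose error in the spectral norm is hard to
control by averaging. Cai, Xu and Xu \cite{CXX} controlled it by averaging characteristic
polynomials, following Marcus, Spielman and Srivastava \cite{MSS}. We show that their main theorem
needs only basic linear algebra and the continuity of the roots of a polynomial.

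\subsection{Generalized Column and Row Subset Selection}

Let $\bA\in\RR^{n\times d}$, $\bB\in\RR^{n\times d_B}$ and $\bC\in\RR^{n_C\times d}$, and put
$[n]=\{1,\ldots,n\}$. For $S\subset[d_B]$ and $R\subset[n_C]$, let $\bB_{:,S}$ and $\bC_{R,:}$ be
the corresponding column and row submatrices. With $\dagger$ denoting the pseudoinverse, set
\[
\bQ_S:=\bI_n-\bB_{:,S}\bB_{:,S}^{\dagger},\qquad \bP_R:=\bI_d-\bC_{R,:}^{\dagger}\bC_{R,:}.
\]

\begin{problem}[GCRSS \cite{CXX}]
Given $0\le k\le\rank(\bB)$ and $0\le r\le\rank(\bC)$, make $\|\bQ_S\bA\bP_R\|_2$ as small as
possible subject to $|S|=k$ and $|R|=r$.
\end{problem}

The case $r=0$ is \emph{generalized column subset selection} (GCSS). If $\bB$ and $\bC$ are
identity matrices, the objective is the norm of $\bA$ with the rows in $S$ and the columns in $R$
deleted. This case is \emph{submatrix selection}.

\subsection{Contributions}

The bound is expressed through the following polynomial.

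\begin{definition}[\cite{CXX}]
Let $w_{S,R}:=\det[(\bB_{:,S})^{\T}\bB_{:,S}]\cdot\det[\bC_{R,:}(\bC_{R,:})^{\T}]$. The
\emph{expected polynomial} is
\[
P_{k,r}(x;\bA,\bB,\bC):=\sum_{|S|=k}\ \sum_{|R|=r}w_{S,R}\cdot
\det\big[x\bI_d-(\bQ_S\bA\bP_R)^{\T}(\bQ_S\bA\bP_R)\big].
\]
\end{definition}

Our main contribution is a new proof of the next theorem.

\begin{theorem}[{\cite[Theorem 1.1]{CXX}}]\label{thm:main}
Let $0\le k\le\rank(\bB)$ and $0\le r\le\rank(\bC)$. Then $P_{k,r}(x;\bA,\bB,\bC)$ has degree $d$
and only real roots. Moreover, one can select, one index at a time, a $k$-subset
$\widehat S\subset[d_B]$ and an $r$-subset $\widehat R\subset[n_C]$ with
$\rank(\bB_{:,\widehat S})=k$, $\rank(\bC_{\widehat R,:})=r$ and
\[
\|\bQ_{\widehat S}\bA\bP_{\widehat R}\|_2^2\le\maxroot P_{k,r}(x;\bA,\bB,\bC).
\]
\end{theorem}

The idea is to let the selected vectors be complex. A summand of $P_{k,r}$ is then a Hermitian form
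in each vector (Proposition \ref{prop:form}). As far as three real quantities are concerned, a sum
of values of such a form can be replaced by a single value (Lemma \ref{lem:three}). We use two of
these quantities for the value at a complex number $\zeta$, and the third for the leading
coefficient. Thus every root $\zeta$ of the sum is a root of a single nonzero value of the form, so
summation preserves real-rootedness. A continuity argument then selects a good summand
(Lemma \ref{lem:sum}). These three statements and the induction in Section \ref{sec:main} make up
the whole proof.

The paper \cite{CXX} also estimates the largest root in two special cases. We give short proofs of
both estimates in Sections \ref{sec:gcss} and \ref{sec:sub}. Theorem \ref{thm:main} does not depend
on those sections or on the appendix.

\subsubsection{Generalized Column Subset Selection}

Let $e_k$ be the $k$-th elementary symmetric polynomial.

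\begin{theorem}\label{thm:gcss}
Write $\bB\bB^{\T}=\bU\diag(b_1,\ldots,b_m)\bU^{\T}$ with $\bU^{\T}\bU=\bI_m$ and
$b_1\ge\cdots\ge b_m>0$, and assume $\bU^{\T}\bA\ne\mathbf 0$. Let $\alpha$ be the largest diagonal
entry of $\bU^{\T}\bA\bA^{\T}\bU/\|\bU^{\T}\bA\|_2^2$. For $k\in[m-1]$ put
$\delta_k:=e_k(b_1,\ldots,b_{m-1})/e_k(b_1,\ldots,b_m)$. Then one can select, one index at a time,
a $k$-subset $\widehat S$ with $\rank(\bB_{:,\widehat S})=k$ and
\[
\|\bQ_{\widehat S}\bA\|_2^2\le\|\bA-\bB\bB^{\dagger}\bA\|_2^2
+\big(\sqrt\alpha+\sqrt{\delta_k}\big)^2\,\|\bB\bB^{\dagger}\bA\|_2^2 .
\]
\end{theorem}

\begin{remark}
Put $a=\sqrt\alpha$ and $\sigma=\sqrt{\delta_k}$. Under the extra hypothesis $a+\sigma\le1$,
\cite[Theorem 1.3]{CXX} gives this bound with
$\varepsilon=\big(a(1-\sigma)+\sqrt{(1-a^2)\sigma(2-\sigma)}\big)^2$ in place of $(a+\sigma)^2$.
Since
\[
(a+\sigma)^2\le\varepsilon\iff\sigma(1+a)\le(1-a)(2-\sigma)\iff a+\sigma\le1,
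\]
Theorem \ref{thm:gcss} contains that result. It improves the factor from
$\alpha+O(\delta_k^{1/4})$ to $\alpha+O(\delta_k^{1/2})$.
\end{remark}

\subsubsection{Submatrix Selection}

\begin{theorem}[{\cite[Theorem 1.4]{CXX}}]\label{thm:sub}
Let $\bA\in\RR^{d\times d}$ with $\|\bA\|_2\le1$, and put $\beta=\|\bA\|_{\rm F}^2/d$. If $k$ is a
positive integer and $\rho:=k/d<1/(1+\beta)$, then some $k\times k$ submatrix of $\bA$ has spectral
norm at most $(1-\beta)\rho+2\sqrt{\beta\rho(1-\rho)}$.
\end{theorem}

\subsection{Related Work}

\subsubsection{The Largest Root Bound}

{\bf Earlier proofs:}
The only proof of Theorem \ref{thm:main} in full generality that we know is the original one. It
identifies the summands of $P_{k,r}$ with derivatives of a multivariate $4\times4$ block
determinant, through a chain of identities for minors \cite[Lemma A.1, Proposition 3.2]{CXX}. It
then derives three formulas and a recursion for $P_{k,r}$ \cite[Propositions 3.3 and 3.6]{CXX}.
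Finally it obtains a common interlacing \cite[Lemma 4.1]{CXX} from the real stability of
determinantal polynomials, the closure properties of real stability, a rank-one averaging lemma of
\cite{MSS}, and a criterion of Fell \cite{Fell}. The proof below uses none of these results.

For $r=0$, the cases $\bB=\bI_n$ and $\bB=\bA$ were treated earlier in \cite{Rav1} and \cite{CXX1}.
Related selection theorems for strongly Rayleigh measures \cite{AG,Rav2} rest on real stability.
The later paper \cite{CXX3} extends the interlacing method to CUR residuals.

\medskip\noindent{\bf Sources of the ideas used here:}
Descending through conditional expected characteristic polynomials is the method of \cite{MSS}.
Summing over ordered tuples to derandomize volume sampling is due to Deshpande and Rademacher
\cite{DR}. Lemma \ref{lem:three} is known: it is a form of the Toeplitz--Hausdorff theorem (compare
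Davis \cite{Dav}), and its proof is the rank reduction argument of Barvinok \cite{Bar} and Pataki
\cite{Pat}. Following a root along a segment of real-rooted polynomials is also standard
\cite{Fell,Tao}, and Shu \cite{Shu} uses the signs of conditional polynomials to prove an
inequality in the opposite direction. The step that we have not seen elsewhere is the use of
Lemma \ref{lem:three} to prove real-rootedness.

\subsubsection{Estimates of the Largest Root}

In \cite{CXX}, the GCSS bound is deduced from Ravichandran's multivariate barrier estimate
\cite[Theorem 22]{Rav2}, and the submatrix bound from an inequality for the Laguerre derivative in
\cite{MSS5}. We use only the barrier estimate for the ordinary derivative, which is known from
\cite{MSS5,Rav1} and is reproved as Lemma \ref{lem:barrier}.

\section{Preliminaries}

\subsection{Notations}

The conjugate transpose of $\bV$ is $\bV^*$, and $\bPi_{\bV}$ is the orthogonal projection onto the
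orthogonal complement of the columns of $\bV$. If $\bV$ has no columns, then $\bPi_{\bV}=\bI$ and
$\det[\bV^*\bV]=1$. The set $\cP_d\subset\RR[x]$ consists of the zero polynomial and of all
polynomials of degree $d$ with a positive leading coefficient and only real roots.

\subsection{Linear Algebra}

Suppose that $\bV$ is obtained by inserting a column $\bv$ into $\bV_0$, and let
$\bPi=\bPi_{\bV_0}$. One Gram--Schmidt step gives
\begin{equation}\label{eq:gs}
\det[\bV^*\bV]=\det[\bV_0^*\bV_0]\cdot\|\bPi\bv\|^2,\qquad\text{and}\qquad
\bPi_{\bV}=\bPi-\frac{\bPi\bv\bv^*\bPi}{\|\bPi\bv\|^2}\quad\text{if }\bPi\bv\ne\mathbf 0.
\end{equation}
We also use the matrix determinant lemma, $\det[\bN+\bu\bu^*]=\det[\bN]+\bu^*\adj[\bN]\bu$.

\begin{lemma}\label{lem:three}
Let $\bH_1,\bH_2,\bH_3\in\CC^{n\times n}$ be Hermitian and let $\bv_1,\ldots,\bv_s\in\CC^n$. There
is $\bv\in\CC^n$ such that $\bv^*\bH_j\bv=\sum_{i=1}^s\bv_i^*\bH_j\bv_i$ for $j=1,2,3$.
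\end{lemma}

\begin{proof}
By induction it is enough to treat $s=2$. Put $\bV=[\bv_1,\bv_2]$. The $2\times2$ Hermitian
matrices form a real vector space of dimension four, so some nonzero Hermitian $\bX$ satisfies the
three real linear equations $\Tr[\bV^*\bH_j\bV\bX]=0$. Divide $\bX$ by an eigenvalue of largest
absolute value. Then $\bI_2-\bX$ is positive semidefinite and singular, so it equals $\bz\bz^*$ for
some $\bz\in\CC^2$. For $\bv=\bV\bz$,
\[
\bv^*\bH_j\bv=\Tr[\bV^*\bH_j\bV(\bI_2-\bX)]=\bv_1^*\bH_j\bv_1+\bv_2^*\bH_j\bv_2.\qedhere
\]
\end{proof}

\subsection{Hermitian Forms and Real-Rootedness}

\begin{definition}
A map $\bv\mapsto f_{\bv}$ from $\CC^n$ to $\RR[x]$ is a \emph{Hermitian form} if
$f_{\bv}(x)=\sum_j(\bv^*\bH_j\bv)\,x^j$ for finitely many Hermitian matrices $\bH_j$.
\end{definition}

\begin{lemma}\label{lem:sum}
Let $\bv\mapsto f_{\bv}$ be a Hermitian form with $f_{\bv}\in\cP_d$ for all $\bv\in\CC^n$, and let
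$f=f_{\bv_1}+\cdots+f_{\bv_s}$.
\begin{enumerate}[{\rm (i)}]
\item The polynomial $f$ belongs to $\cP_d$.
\item If $f\ne0$, then some $i$ satisfies $f_{\bv_i}\ne0$ and $\maxroot f_{\bv_i}\le\maxroot f$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $f\ne0$. Then $f$ has degree $d$ and a positive leading coefficient.

(i) Let $\zeta\in\CC$ be a root of $f$. Apply Lemma \ref{lem:three} to the Hermitian matrices
\[
\sum_j\operatorname{Re}(\zeta^j)\,\bH_j,\qquad\sum_j\operatorname{Im}(\zeta^j)\,\bH_j,\qquad\bH_d .
\]
It gives a vector $\bv$ such that $f_{\bv}(\zeta)=f(\zeta)=0$ and $f_{\bv}$ has the same
coefficient of $x^d$ as $f$. So $\zeta$ is a root of a nonzero member of $\cP_d$, and is therefore
real.

(ii) Let $\lambda>\maxroot f$. Since $f(\lambda)>0$, we can pick $i$ with $f_{\bv_i}(\lambda)>0$.
For $t\in[0,1]$ put $g_t=(1-t)f+tf_{\bv_i}$. As $cf_{\bv}=f_{\sqrt c\,\bv}$ for $c\ge0$, part (i)
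gives $g_t\in\cP_d$. Also $g_t(\lambda)>0$, so $g_t$ is nonzero and has degree $d$. Hence
$\maxroot g_t$ is continuous in $t$ and never equals $\lambda$. It is less than $\lambda$ at $t=0$,
and so also at $t=1$; that is, $\maxroot f_{\bv_i}<\lambda$. There are finitely many indices $i$,
so the claim follows by letting $\lambda$ decrease to $\maxroot f$.
\end{proof}

\section{Properties of the Weighted Characteristic Polynomial}

We now allow arbitrary complex vectors in a summand of $P_{k,r}$. Given
$\bV=[\bv_1,\ldots,\bv_k]\in\CC^{n\times k}$ and
$\bW=[\bv_{k+1},\ldots,\bv_{k+r}]\in\CC^{d\times r}$, put
\[
\bE:=\bPi_{\bV}\bA\bPi_{\bW},\qquad
q(\bv_1,\ldots,\bv_{k+r}):=\det[\bV^*\bV]\cdot\det[\bW^*\bW]\cdot\det[x\bI_d-\bE^*\bE].
\]
This polynomial lies in $\cP_d$, because $\bE^*\bE$ is Hermitian. It is nonzero exactly when $\bV$
and $\bW$ have full column rank, and then its largest root is $\|\bE\|_2^2$.

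\begin{prop}\label{prop:form}
The map $q$ is a Hermitian form in each argument when the others are fixed.
\end{prop}

\begin{proof}
Let $\bv$ be a column of $\bV$, and let $\bV_0$ consist of the other columns. The quantities
\[
\bPi=\bPi_{\bV_0},\qquad\bE_0=\bPi\bA\bPi_{\bW},\qquad\bN=x\bI_d-\bE_0^*\bE_0,\qquad
c=\det[\bV_0^*\bV_0]\det[\bW^*\bW]
\]
do not depend on $\bv$. If $\bPi\bv\ne\mathbf 0$, insert \eqref{eq:gs} into
$\bE^*\bE=\bPi_{\bW}\bA^*\bPi_{\bV}\bA\bPi_{\bW}$ and apply the matrix determinant lemma:
\[
q=c\,\|\bPi\bv\|^2\det\Big[\bN+\frac{\bE_0^*\bv\bv^*\bE_0}{\|\bPi\bv\|^2}\Big]
=c\,\bv^*\big(\det[\bN]\,\bPi+\bE_0\adj[\bN]\,\bE_0^*\big)\bv .
\]
If $\bPi\bv=\mathbf 0$, then $\bE_0^*\bv=\mathbf 0$, and both $q$ and the last expression vanish.
The matrix in parentheses is a polynomial in $x$ that is Hermitian for real $x$, so its
coefficients are Hermitian.

For a column of $\bW$, apply the same computation to $\bE^*=\bPi_{\bW}\bA^*\bPi_{\bV}$. This
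suffices because $\det[x\bI_d-\bE^*\bE]=x^{d-n}\det[x\bI_n-\bE\bE^*]$, and the factor $x^{d-n}$
only shifts the coefficients.
\end{proof}

\section{Proof of Theorem \ref{thm:main} Using Hermitian Forms}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathcal L_j$ be the list of columns of $\bB$ if $j\le k$, and the list of columns of
$\bC^{\T}$ if $j>k$. Sum out the arguments of $q$ from last to first:
\[
F_{k+r}:=q,\qquad
F_{j-1}(\bv_1,\ldots,\bv_{j-1}):=\sum_{\bv\in\mathcal L_j}F_j(\bv_1,\ldots,\bv_{j-1},\bv).
\]
Sums of Hermitian forms are Hermitian forms, so by Proposition \ref{prop:form} every $F_j$ is a
Hermitian form in each of its arguments. By Lemma \ref{lem:sum}(i) and downward induction on $j$,
every $F_j$ takes values in $\cP_d$ at all complex arguments.

In $F_0$, a tuple that repeats a column of $\bB$ or a row of $\bC$ contributes zero, and each pair
$(S,R)$ arises from $k!\,r!$ tuples. Hence $F_0=k!\,r!\,P_{k,r}(x;\bA,\bB,\bC)$. The assumptions on
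$k$ and $r$ make some $w_{S,R}$ positive, so $F_0\ne0$. This proves the first assertion.

For $j=1,\ldots,k+r$ in turn, Lemma \ref{lem:sum}(ii) lets us select $\bv_j\in\mathcal L_j$ with
\[
F_j(\bv_1,\ldots,\bv_j)\ne0\qquad\text{and}\qquad
\maxroot F_j(\bv_1,\ldots,\bv_j)\le\maxroot F_{j-1}(\bv_1,\ldots,\bv_{j-1}).
\]
Let $\widehat S$ and $\widehat R$ index the selected columns and rows. Since
$q(\bv_1,\ldots,\bv_{k+r})\ne0$, the $k$ columns are linearly independent, and so are the $r$ rows.
Finally,
\[
\|\bQ_{\widehat S}\bA\bP_{\widehat R}\|_2^2=\maxroot q(\bv_1,\ldots,\bv_{k+r})
\le\maxroot F_0=\maxroot P_{k,r}(x;\bA,\bB,\bC).\qedhere
\]
\end{proof}

\subsection{Deterministic Polynomial Time Selection}

The proof of Theorem \ref{thm:main} is complete. To compute the selection, and later to estimate
the root, we use a closed formula. It is a variant of \cite[Proposition 3.3]{CXX} and is proved in
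Appendix \ref{app}.

\begin{prop}\label{prop:formula}
The polynomial $P_{k,r}(x;\bA,\bB,\bC)$ is $x^r$ times the coefficient of $y^kz^r$ in
\begin{equation}\label{eq:gen}
\det\begin{bmatrix}\bI_n+y\bB\bB^{\T}&\bA\\ \bA^{\T}&x\bI_d+z\bC^{\T}\bC\end{bmatrix}.
\end{equation}
\end{prop}

Suppose that $\bv_1,\ldots,\bv_j$ are indexed, without repetition, by $S$ and $R$. Put $k'=k-|S|$
and $r'=r-|R|$. Repeated use of \eqref{eq:gs} gives
\[
F_j(\bv_1,\ldots,\bv_j)=k'!\,r'!\,w_{S,R}\cdot P_{k',r'}(x;\bQ_S\bA\bP_R,\bQ_S\bB,\bC\bP_R).
\]
These polynomials can therefore be computed in polynomially many arithmetic operations by
interpolating \eqref{eq:gen}. Choosing at each step the nonzero $F_j$ with the smallest largest
root is the greedy rule of \cite[Algorithm 1]{CXX}; we do not rederive the operation count given
there. The proof of Lemma \ref{lem:sum}(ii) also justifies a simpler rule. Fix
$\lambda>\maxroot P_{k,r}$ once, and at each step take any $\bv_j\in\mathcal L_j$ for which
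$F_j(\bv_1,\ldots,\bv_j)$ is positive at $\lambda$. The output satisfies
$\|\bQ_{\widehat S}\bA\bP_{\widehat R}\|_2^2<\lambda$.

\section{An Explicit Bound for GCSS: Proof of Theorem \ref{thm:gcss}}\label{sec:gcss}

\subsection{Estimation of the Largest Root of a Derivative}

For a real-rooted polynomial $f$ with roots $\lambda_i$, let
$\Phi_f(t):=f'(t)/f(t)=\sum_i1/(t-\lambda_i)$.

\begin{lemma}[\cite{MSS5,Rav1}]\label{lem:barrier}
Let $f$ be real-rooted of degree greater than $l$. If $t>\maxroot f$ and $\Phi_f(t)\le\varphi$,
then $t-l/\varphi>\maxroot f^{(l)}$ and $\Phi_{f^{(l)}}(t-l/\varphi)\le\varphi$.
\end{lemma}

\begin{proof}
By Rolle's theorem and induction we may take $l=1$. Put $t_1=t-1/\varphi$. As $\deg f\ge2$, we have
$1/(t-\maxroot f)<\varphi$, so $t_1>\maxroot f\ge\maxroot f'$. To the right of $\maxroot f$, the
function $h=f/f'$ is a positive multiple of a harmonic mean of positive affine functions, so it is
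positive and concave. Since $h'=1-h\Phi_{f'}$,
\[
\frac1\varphi\le h(t)\le h(t_1)+\frac{h'(t_1)}{\varphi}
=\frac1\varphi+h(t_1)\Big(1-\frac{\Phi_{f'}(t_1)}{\varphi}\Big).
\]
Hence $\Phi_{f'}(t_1)\le\varphi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gcss}}

\begin{proof}
Put $\bA'=\bU^{\T}\bA$ and $\bB'=\bU^{\T}\bB$, and define $\bQ'_S$ from $\bB'$. Then
$\bU\bU^{\T}=\bB\bB^{\dagger}$ and $\bQ_S=(\bI_n-\bU\bU^{\T})+\bU\bQ'_S\bU^{\T}$, so
\[
\|\bQ_S\bA\|_2^2=\|\bA^{\T}\bQ_S\bA\|_2\le\|\bA-\bB\bB^{\dagger}\bA\|_2^2+\|\bQ'_S\bA'\|_2^2 .
\]
Rescale $\bA$ so that $\|\bA'\|_2=\|\bB\bB^{\dagger}\bA\|_2=1$, and let $\sigma=\sqrt{\delta_k}$.
By Theorem \ref{thm:main}, it suffices to show that $P_{k,0}(x;\bA',\bB',\mathbf 0)\ne0$ whenever
$x=(a+\sigma)^2$ with $a\ge\sqrt\alpha$. Fix such an $x$, and put $\bM=\bA'\bA'^{\T}$ and
$\bSig=\bB'\bB'^{\T}=\diag(b_1,\ldots,b_m)$. Proposition \ref{prop:formula} and a Schur complement
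give
\[
P_{k,0}(x;\bA',\bB',\mathbf 0)=\frac{x^{d-m+k}}{k!}f^{(k)}(0),\qquad
f(y):=\det[x\bI_m+y\bSig-\bM].
\]
The polynomial $f$ is real-rooted of degree $m>k$, since $\bSig$ is positive definite.

Let $s_i$ be the value of $e_{k-1}/e_k$ at the $m-1$ numbers $(b_j)_{j\ne i}$, and put $s=s_m$.
Then $1+sb_m=1/\sigma^2$. By Newton's inequality $e_{k-1}^2\ge e_{k-2}e_k$, the ratio $e_{k-1}/e_k$
is nonincreasing in each of its positive arguments. Hence $s\le s_i$, and
\begin{equation}\label{eq:marg}
\sum_{i=1}^m\frac{sb_i}{1+sb_i}\le\sum_{i=1}^m\frac{s_ib_i}{1+s_ib_i}
=\sum_{i=1}^m\frac{b_i\,e_{k-1}\big((b_j)_{j\ne i}\big)}{e_k(b_1,\ldots,b_m)}=k .
\end{equation}

Set $\tau=\sigma(a+\sigma)$, $t=s\tau$ and $\bK=x\bI_m+t\bSig-\bM$. For every $i$,
\begin{equation}\label{eq:diag}
x+tb_i=a(a+\sigma)+\tau(1+sb_i)\ge\frac{\tau}{\sigma^2}=\frac{a+\sigma}{\sigma}>1 .
\end{equation}
So $\bK$ is positive definite and $t>\maxroot f$. Fix $i$, and write $\bu\in\RR^m$ as
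$u_i\mathbf e_i+\bu'$, where $\mathbf e_i$ is the $i$-th coordinate vector and
$\bu'\perp\mathbf e_i$. Since $\bM_{ii}\le a^2$ and $\|\bM\|_2=1$, the triangle and Cauchy--Schwarz
inequalities give
\[
\bu^{\T}\bM\bu=\|\bM^{1/2}\bu\|^2\le(a|u_i|+\|\bu'\|)^2
\le a(a+\sigma)u_i^2+\frac{a+\sigma}{\sigma}\|\bu'\|^2 .
\]
With \eqref{eq:diag} this yields $\bu^{\T}\bK\bu\ge\tau(1+sb_i)u_i^2$. Taking
$\bu=\bK^{-1}\mathbf e_i$, we get $(\bK^{-1})_{ii}\le1/(\tau(1+sb_i))$. Thus
$\Phi_f(t)=\Tr[\bSig\bK^{-1}]\le k/t$ by \eqref{eq:marg}. Lemma \ref{lem:barrier} with $l=k$ and
$\varphi=k/t$ shows that $\maxroot f^{(k)}<0$, so $f^{(k)}(0)\ne0$.
\end{proof}

\section{A Submatrix of Small Norm: Proof of Theorem \ref{thm:sub}}\label{sec:sub}

\begin{proof}
We may assume $\beta>0$. Put $l=d-k$ and $p(x)=\det[x\bI_d-\bA^{\T}\bA]$. The roots $\lambda_i$ of
$p$ lie in $[0,1]$ and have mean $\beta$. For $\bB=\bC=\bI_d$, the determinant \eqref{eq:gen}
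equals $p((1+y)(x+z))$, so
\[
P_{l,l}(x;\bA,\bI_d,\bI_d)=\frac{x^l}{(l!)^2}\,g^{(l)}(x),\qquad g(x):=x^lp^{(l)}(x).
\]
Fix $c>1$, and put $\varphi=\Phi_p(c^2)$ and $t=c^2-l/\varphi$. Lemma \ref{lem:barrier} applied to
$p$ gives $t>\maxroot p^{(l)}\ge0$ and $\Phi_g(t)\le l/t+\varphi=c^2\varphi/t$. Applied to $g$, it
gives $\maxroot g^{(l)}<t-lt/(c^2\varphi)=(t/c)^2$. By Theorem \ref{thm:main}, some $k\times k$
submatrix of $\bA$ has norm at most $t/c=c-l/(c\varphi)$.

By convexity of $\lambda\mapsto c/(c^2-\lambda)$ on $[0,1]$,
\[
\frac{c\varphi}{d}\le\frac{1-\beta}{c}+\frac{\beta c}{c^2-1}
=\frac{c+\beta-1}{(c-1)(c+\beta)}-\frac{\beta(1-\beta)}{c(c^2-1)(c+\beta)} .
\]
Drop the last term and write $\gamma=c+\beta-1$. Then
\[
\frac tc\le c-(1-\rho)\frac{(c-1)(c+\beta)}{\gamma}
=(1-\beta)\rho+\rho\gamma+\frac{(1-\rho)\beta}{\gamma}.
\]
The choice $\gamma=\sqrt{(1-\rho)\beta/\rho}$ gives the stated bound. It satisfies $c>1$ because
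$\rho<1/(1+\beta)$.
\end{proof}

\appendix
\section{Proof of Proposition \ref{prop:formula}}\label{app}

\begin{proof}
In \eqref{eq:gen}, replace $y\bB\bB^{\T}$ by $\bB\diag(y_1,\ldots,y_{d_B})\bB^{\T}$ and
$z\bC^{\T}\bC$ by $\bC^{\T}\diag(z_1,\ldots,z_{n_C})\bC$. Each new variable multiplies a matrix of
rank at most one, so the determinant is affine in each. Hence the coefficient of $y^kz^r$ in
\eqref{eq:gen} is the sum, over $|S|=k$ and $|R|=r$, of the same coefficient computed with
$\bB_{:,S}$ and $\bC_{R,:}$ in place of $\bB$ and $\bC$.

Fix $S$ and $R$. Choose orthonormal bases of $\RR^n$ and $\RR^d$ that diagonalize
$\bB_{:,S}(\bB_{:,S})^{\T}$ and $(\bC_{R,:})^{\T}\bC_{R,:}$. Now $y$ occurs only in
$\rank(\bB_{:,S})$ diagonal entries, and $z$ only in $\rank(\bC_{R,:})$ diagonal entries. If
$w_{S,R}=0$, the coefficient of $y^kz^r$ is therefore zero. Otherwise it is the product of the
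nonzero eigenvalues of the two matrices, which is $w_{S,R}$, times the complementary principal
minor. That minor is
\[
\det\begin{bmatrix}\bI_{n-k}&\bA_0\\ \bA_0^{\T}&x\bI_{d-r}\end{bmatrix}
=\det[x\bI_{d-r}-\bA_0^{\T}\bA_0]
=x^{-r}\det\big[x\bI_d-(\bQ_S\bA\bP_R)^{\T}(\bQ_S\bA\bP_R)\big],
\]
because in these bases $\bQ_S\bA\bP_R$ is the remaining block $\bA_0$ of $\bA$, padded with $k$
zero rows and $r$ zero columns. Summing over $S$ and $R$ proves the formula.
\end{proof}

\end{document}
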